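\documentclass[12pt]{article}
\usepackage[a4paper,total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\tm}{\textsc{tm}}
\newcommand{\tdfa}{\textsc{2dfa}}
\newcommand{\tnfa}{\textsc{2nfa}}
\newcommand{\DSPACE}{\mathsf{DSPACE}}
\newcommand{\NSPACE}{\mathsf{NSPACE}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\bin}{\operatorname{bin}}
\newcommand{\code}[1]{\langle#1\rangle}
\newcommand{\go}[2]{\xrightarrow{#1,#2}}
\newcommand{\sy}[1]{\texttt{#1}}

\title{Nondeterminism helps in the smallest space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turing machines with $\lg\lg n$ work-tape cells and two (or three)
work-tape symbols are more powerful when they are nondeterministic. The
nondeterministic class is not closed under complement, and the trade-off
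to deterministic machines is non-recursive. The reason is that the
exponential lower bounds for two-way finite automata with $s$ states
already hold on inputs of length $2^{s^{1/2+o(1)}}$. We also determine
the fully space-constructible bounds at which nondeterministic space is
closed under complement.
\end{abstract}

\section{Introduction}

In space $\lg n$ or more, removing nondeterminism at most squares the
space~\cite{sa70}, and complementing a nondeterministic machine costs
only a constant factor~\cite{im88,sz88}. No lower bound is known for
either task.

Space below $\lg n$ is also useful. Stearns, Hartmanis and
Lewis~\cite{shl65} showed that non-regular languages first appear at
$\lg\lg n$, and Hopcroft and Ullman~\cite{hu69} showed the same for
nondeterministic machines. Between $\lg\lg n$ and $\lg n$, the
alternation hierarchy is infinite~\cite{bgr93,ge94,lr96}, and
nondeterminism is known to help if only accepting computations must
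respect the bound~\cite{sz94}. Under the standard definition, where
every computation must respect it, the two basic questions have stayed
open: does nondeterminism help, and are the nondeterministic classes
closed under complement?

Sakoda and Sipser~\cite{ss78} asked whether a two-way nondeterministic
finite automaton (\tnfa) always has a deterministic equivalent (\tdfa)
of polynomial size. Kapoutsis~\cite{ka14} showed that the connection of
this question to space depends on \emph{input length}. A lower bound on
inputs of polynomial length corresponds to a separation at $\lg n$, and
one on inputs of exponential length to a separation at $\lg\lg n$.

Two recent preprints of OpenAI~\cite{oa26d,oa26c} prove that both
determinization and complementation can require exponentially many
states. They do not bound the length of the hard inputs. General
conversions to one-way automata show, at best, that an $s$-state
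automaton that errs does so on an input of length $2^{O(s)}$. This says
nothing about machines with a monotone space bound: one that accepts a
non-regular language has $\Omega(\lg n)$ storage states, so it can be
fooled in this way only on inputs longer than~$n$.

\subsection{This study}

We shorten the hard inputs to length $2^{O(\sqrt{s}\,\lg^{3/2}s)}$. This
is enough to answer both questions in the setting of
Seiferas~\cite{se77}, where the number of cells and the number of
work-tape symbols are both fixed. Informally:

\medskip\noindent{\itshape Some language is accepted
nondeterministically with $\lg\lg n$ bits of work space, although
$(2-\epsilon)\lg\lg n$ bits suffice neither to accept it
deterministically nor to accept its complement nondeterministically.}

\medskip\noindent
Hence, for Turing machines with $\lg\lg n$ cells and either two or three
symbols:
\begin{itemize}
\item nondeterminism is more powerful than determinism,
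\item the theorem of Immerman and Szelepcs\'enyi fails, and
\item the trade-off from nondeterministic to deterministic machines is
non-recursive.
\end{itemize}
To our knowledge, this is the first separation of nondeterministic from
deterministic space at a monotone bound that all computations must
respect. It occurs at the lowest possible point, since
$(1-\epsilon)\lg\lg n$ bits accept only regular
languages.\footnote{A \tnfa{} with $s=O(\sigma2^\sigma)$ states accepts
the inputs on which the machine can use more than $\sigma$ bits. If
there is such an input, there is one of length
$n\le2^{O(s)}$~\cite{ka05b}. For large $\sigma$, this violates the
bound.} The third item adds the removal of nondeterminism to the
non-recursive conversions listed in~\cite{ka05a}.

A second theorem concerns the usual classes, where constant factors are
ignored. For a fully space-constructible bound $S$, we show that
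$\NSPACE(S)$ is closed under complement iff only finitely many values
are taken by $S$ infinitely often. Otherwise, and in particular whenever
$S=o(\lg n)$ is unbounded, Savitch's theorem fails too, and the cost of
determinization is exponential. This theorem needs no bound on input
length, and could also be derived from~\cite{oa26c}.

We fall short of separating $\DSPACE(\lg\lg n)$ from
$\NSPACE(\lg\lg n)$ with \emph{unrestricted} work-tape alphabet. That
would require replacing our constant~2 by every constant, and it remains
open.

Our proof takes two ideas from~\cite{oa26d,oa26c}. One is to make $32$
edges generate $256$ others, so that one of these is cheap. The other is
to measure cost by the recurrent classes of an idempotent;
Lemmas~\ref{lem:lost}--\ref{lem:chain} are versions of the rectangle,
transport and chain lemmas of~\cite{oa26c}, and we prove them in full.
However, the inductions in those papers pass at every level to a
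\emph{minimal} idempotent, in order to lift permutations, and no short
word for such an idempotent is available. We argue instead on pairs of
words, with a cost that no context can increase. Then minimal
idempotents are not needed, and the only long words are $O(\lg s)$
nested powers.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the models and states the main lemma.
Section~\ref{sec:main} derives both theorems from it.
Section~\ref{sec:compare} develops the tools, and
Section~\ref{sec:lemma} proves the lemma.

\section{Preliminaries}
\label{sec:prelim}

We write $\lg$ for $\log_2$ and $[h]$ for $\{1,\dots,h\}$. For $n\le2$,
we read $\lg\lg n$ as~$0$.

\subsection{Machines and space}

A \tm{} has a two-way read-only input tape with end-markers, and one
work tape, which has a left end-marker and is initially blank. It
\emph{has $k$ symbols} if everything it writes comes from a fixed set of
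$k$ non-blank symbols. Its work head never moves to the right of a blank
cell without writing on it.

The machine \emph{runs in space} $S(n)$ if no computation on an input of
length $n$ writes on more than $S(n)$ cells. The classes $\DSPACE_k(S)$
and $\NSPACE_k(S)$ contain the languages of the deterministic and the
nondeterministic $k$-symbol machines that run in space~$S$. Without the
subscript, any alphabet and any constant multiple of $S$ are allowed.
The bound $S$ is \emph{fully space-constructible} if some deterministic
\tm, on every input of length $n$, halts after writing on exactly $S(n)$
cells.

The \emph{size} of a machine is its number of states. The trade-off from
$\NSPACE_k(S)$ to $\DSPACE_k(S)$ is \emph{recursive} if some computable
$f$ has the following property: every $q$-state machine of the first
kind that has an equivalent of the second kind has one with at most
$f(q)$ states.

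A \emph{storage state} consists of the control state, the contents of
the work tape, and the position of the work head. If we abort every
computation that writes on more than $\sigma$ cells, then a $q$-state
$k$-symbol \tm{} becomes a two-way finite automaton with at most
\begin{equation}\label{eq:storage}
q\,(\sigma+2)\,k^{\sigma+1}
\end{equation}
states, which is deterministic if the \tm{} is. We call it the
\emph{$\sigma$-truncation} of the \tm.

\subsection{Liveness}

Following~\cite{ss78}, a \emph{letter} is a binary relation on $[h]$,
and a \emph{word} is a non-empty sequence of letters. We write $r(w)$
for the composition of the letters of $w$, from left to right. The word
is \emph{live} if $r(w)\neq\emptyset$, and \emph{dead} otherwise. For
$F\subseteq[h]$, the letter $I_F$ is the identity relation on~$F$.

We encode a letter by listing a string $\sy{a}^i\sy{b}^j$ for each of
its pairs $(i,j)$, padding the list with $\sy{p}$'s to length $2h^3$,
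and appending a semicolon. The code $\code{w}$ of a word is the
concatenation of these \emph{blocks}.

The \emph{checker} is the following nondeterministic procedure with one
counter. In the first block, it picks a string $\sy{a}^i\sy{b}^j$ and
loads $j$ into the counter. In each later block, it picks a string
$\sy{a}^i\sy{b}^j$, verifies by counting down that the counter
holds~$i$, and loads~$j$. It rejects if a verification fails or the
counter overflows, and it accepts if it gets past the last block,
ignoring any trailing~$\sy{p}$'s. If the counter can hold $h$, then the
checker accepts $\code{w}$ iff $w$ is live.

\subsection{Diagrams}

Fix a set $V$ of $m$ \emph{labels}. A \emph{diagram} is a reflexive and
transitive relation on $V\times\{0,1\}$. We view it as a directed graph
with a left and a right column of vertices.

A \emph{strip} $(d_1,\dots,d_t)$ is the graph with columns
$V\times\{0\},\dots,V\times\{t\}$ in which the edges of $d_i$ are drawn
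on columns $i-1$ and~$i$. The \emph{product} $d_1\cdots d_t$ is the
reachability relation among the vertices of columns $0$ and~$t$.

If we replace some consecutive diagrams of a strip by others with the
same product, then reachability among the columns that remain does not
change. We use this fact constantly. It shows, in particular, that the
product is associative. The product is also monotone with respect to
inclusion.

\begin{lemma}[Main lemma]\label{lem:main}
Let $m\ge2$ and $h\ge31\lg m+64$. Let $\tau$ be any homomorphism from
words over $[h]$ to diagrams on $m$ labels. Then there are a dead word
$u$ and a live word $v$ such that
\[
\tau(u)\subseteq\tau(v)
\qquad\text{and}\qquad
|u|=|v|\le2^{O(\sqrt m\,\lg^{3/2}m)},
\]
where the implied constant is absolute.
\end{lemma}

We postpone the proof to Section~\ref{sec:lemma}. For automata, the
lemma has the following meaning.

\begin{lemma}\label{lem:fool}
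There is a constant $\gamma$ with the following property. Let $A$ be a
two-way automaton with at most $s$ states, where $s\ge2$, and let
$h\ge\gamma\lg s$.
\begin{enumerate}
\item[\textup{(a)}] There are a dead $u$ and a live $v$, of the same
length at most $2^{\gamma\sqrt s\,\lg^{3/2}s}$, such that for all
strings $\alpha,\beta$: if $A$ accepts $\alpha\code{u}\beta$, then it
accepts $\alpha\code{v}\beta$.
\item[\textup{(b)}] If $A$ is deterministic, the same holds with
`does not accept' in place of `accepts'.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After adding one state, we may assume that $A$ accepts by moving
past the right end-marker in a fixed state. The labels are the pairs
$(q,\rightarrow)$ and $(q,\leftarrow)$, for $q$ a state. Such a label on
a cell boundary means that the head has just crossed the boundary in
that direction and is in state~$q$.

The diagram of a tape symbol has all loops, and an edge from each way of
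entering a cell with that symbol to each way in which $A$ can then leave
the cell. Computations are exactly the paths in the strip of the tape
symbols. So $A$ accepts iff the product of that strip contains one
particular edge.

Let $\tau(w)$ be the product of the diagrams of the symbols
of~$\code{w}$. Now (a) follows from Lemma~\ref{lem:main} and
monotonicity.

(b) The complement of the language of an $s$-state \tdfa{} is accepted
by a \tdfa{} with $O(s)$ states~\cite{gmp07}. Apply (a) to that
automaton.
\end{proof}

\section{The main theorem}
\label{sec:main}

\begin{theorem}\label{thm:main}
There is a language $L\in\NSPACE_2(\lg\lg n)$ such that, for all $k\ge2$
and $c\ge1$ with $c\lg k<2$:
\begin{enumerate}
\item[\textup{(i)}] $L$ is not in $\DSPACE_k(c\lg\lg n)$, and
\item[\textup{(ii)}] the complement of $L$ is not in
$\NSPACE_k(c\lg\lg n)$.
\end{enumerate}
Moreover, for these $k$ and $c$, the trade-off from
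$\NSPACE_k(c\lg\lg n)$ to $\DSPACE_k(c\lg\lg n)$ is non-recursive.
\end{theorem}

The condition covers $k=2$ with $1\le c<2$, and also $k=3$ with $c=1$.

\begin{proof}
\emph{The language.} As in~\cite{shl65}, we use headers of the form
\[
\alpha_M=\bin(1)\,\#\,\bin(2)\,\#\cdots\#\,\bin(M)\,\$ .
\]
We let $L$ be the language of a machine $N$ that works in two phases.

In the first phase, $N$ verifies that its input starts with a header. It
checks that the first numeral is~$1$. Having verified a numeral $x$, it
checks that the next numeral $y$ is its successor. It compares the two
digit by digit from the right, keeping the carry in its control.

One counter suffices for this. From the $i$-th last digit of $x$, the
machine counts up while walking to the end of~$x$. It then goes to the
end of $y$, and counts down while walking left. The return trip is
symmetric. The counter reaches $|x|$ and never exceeds $|x|+1$. Since
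all numerals up to $x$ have been seen, $|x|+1\le\lg n+2$.

The counter is kept in binary, with its three lowest bits in the control
and the others on the work tape. It has fewer than $\lg\lg n+3$ bits, so
at most $\lg\lg n$ cells are written, whatever the input.

In the second phase, $N$ runs the checker on the rest of the input. It
uses the same counter, and writes on no new cells. Hence
$L\in\NSPACE_2(\lg\lg n)$. After header $\alpha_{2^h}$, the counter can
hold $|\bin(2^h-1)|=h$. So, for every word $w$ over~$[h]$,
\begin{equation}\label{eq:L}
\alpha_{2^h}\code{w}\in L\iff w\text{ is live}.
\end{equation}

\medskip\noindent\emph{The lower bounds.} Fix $k$ and $c$. Both (i) and
(ii) follow from the next claim.

\begin{claim}
There is a constant $D$ with the following property. Let $B$ be a
$k$-symbol \tm{} with $q\ge2$ states that runs in space $c\lg\lg n$. For
some $h\le D\lg q$, there is an input with header $\alpha_{2^h}$ on
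which $B$ disagrees with the complement of~$L$. If $B$ is deterministic,
there is also such an input on which it disagrees with~$L$.
\end{claim}

Let $\delta=(2-c\lg k)/3$ and
$\lambda=\max(\lceil q^{1/\delta}\rceil,\lambda_0)$, where $\lambda_0$
is a large integer that depends only on $k$ and~$c$. Let $A$ be the
$\lfloor c\lg\lambda\rfloor$-truncation of~$B$. Then $A$ agrees with $B$
on all inputs of length at most~$2^\lambda$. By~\eqref{eq:storage}, its
number of states is at most
\[
q\,k\,(c\lg\lambda+2)\,\lambda^{c\lg k}\;\le\;\lambda^{2-\delta}.
\]

Apply Lemma~\ref{lem:fool} with $s=\lfloor\lambda^{2-\delta}\rfloor$ and
$h=\lceil\gamma\lg s\rceil$. Then $h=O(\lg\lambda)=O(\lg q)$, and the
header $\alpha_{2^h}$ has length $\lambda^{O(1)}$. The codes of the
words $u$ and $v$ have length at most
\[
(2h^3+1)\,2^{\gamma\sqrt s\,\lg^{3/2}s}=2^{o(\lambda)} .
\]
So, if $\lambda_0$ is large enough, both $\alpha_{2^h}\code{u}$ and
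$\alpha_{2^h}\code{v}$ have length at most~$2^\lambda$, and $B$ treats
them as $A$ does.

By~\eqref{eq:L}, the second of these inputs is in $L$ and the first is
not. With the words of Lemma~\ref{lem:fool}(a), $B$ cannot agree with
the complement of $L$ on both. With the words of
Lemma~\ref{lem:fool}(b), a deterministic $B$ cannot agree with $L$ on
both. This proves the claim.

\medskip\noindent\emph{The trade-off.} Let $Z$ be a deterministic
machine with a single one-way infinite binary tape. Suppose that $Z$,
started on a tape of zeros, halts after visiting exactly $t$ cells. No
computable function of the size of $Z$ bounds~$t$.

Let $N_Z$ be like $N$, except that between the two phases it simulates
$Z$ on the cells already written. If $Z$ halts within them, $N_Z$
rejects. If $Z$ tries to leave them, $N_Z$ resets its counter and starts
the second phase. This machine runs in space $\lg\lg n$, and its size is
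linear in that of~$Z$.

The language of $N_Z$ consists of the members of $L$ whose header causes
fewer than $t$ cells to be written. There are finitely many such
headers, and after each of them the second phase is a finite automaton.
So the language is regular, and $N_Z$ has deterministic equivalents.

Let $B$ be such an equivalent, with $k$ symbols and $q\ge2$ states,
running in space $c\lg\lg n$. Header $\alpha_{2^h}$ causes at most
$\lg h$ cells to be written. So $B$ agrees with $L$ on all inputs with
this header, whenever $h<2^t$. By the claim, $D\lg q\ge2^t$. Hence no
computable function of the size of $N_Z$ bounds~$q$.
\end{proof}

We now turn to constructible bounds. Call $\sigma$ a \emph{persistent}
value of $S$ if $S(n)=\sigma$ for infinitely many~$n$.

\begin{theorem}\label{thm:constr}
Let $S$ be fully space-constructible.
\begin{enumerate}
\item[\textup{(i)}] If $S$ has finitely many persistent values, then
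$\NSPACE(S)$ is closed under complement.
\item[\textup{(ii)}] Otherwise, for every $j\ge1$, there is a language
in $\NSPACE(S)$ that is not in $\DSPACE(2^{jS})$ and whose complement is
not in $\NSPACE(2^{jS})$.
\end{enumerate}
Case \textup{(ii)} holds whenever $S$ is unbounded and $S=o(\lg n)$.
\end{theorem}

An example for (ii) is the length of the binary numeral of the least
non-divisor of $n$, which is $O(\lg\lg n)$~\cite{am75}. The exponential
gap is the right one: by Shepherdson's method~\cite{sh59}, every
language in $\NSPACE(S)$ is in $\DSPACE(2^{jS})$ for some~$j$.

\begin{proof}
We use the pumping argument of~\cite{shl65} (see also~\cite{sz94}): if a
deterministic \tm{} halts on $1^n$ after using fewer than $n$ storage
states, then it uses the same space on $1^{n+i\cdot n!}$, for all
$i\ge0$. Applied to the machine that constructs $S$, it gives
\begin{equation}\label{eq:pump}
S(n)\text{ is not persistent}\implies n\le2^{O(S(n)+1)} .
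\end{equation}
If $S=o(\lg n)$, it follows that $S(n)$ is persistent for all large~$n$.
This proves the last sentence of the theorem.

(i) Let $\sigma_0$ bound the persistent values. To accept the complement
of the language of a machine $B$, first construct~$S(n)$. If
$S(n)\le\sigma_0$, then $B$ behaves as one fixed truncation of it, and
we run a finite automaton for the complement of that truncation.
Otherwise $\lg n=O(S(n))$ by~\eqref{eq:pump}, and we use the algorithm
of~\cite{im88,sz88}.

(ii) Let $L'$ be the language of the machine that constructs $S(n)$ and
then runs the checker with a counter of $(j+1)S(n)$ bits. Suppose that
$B$ runs in space $a2^{jS}$ and either accepts the complement of $L'$,
or is deterministic and accepts~$L'$.

Let $\sigma$ be a persistent value and $h=2^{(j+1)\sigma}-1$. The
$a2^{j\sigma}$-truncation of $B$ has $s$ states, where
$\lg s=O(2^{j\sigma})$. So $h\ge\gamma\lg s$ if $\sigma$ is large, and
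Lemma~\ref{lem:fool} gives words $u$ and~$v$. Their codes have the same
length, so one string $\beta$ of $\sy{p}$'s pads both to a length $n$
with $S(n)=\sigma$. Then $\code{v}\beta\in L'$ and
$\code{u}\beta\notin L'$, and $B$ errs on one of the two.
\end{proof}

\section{Comparing diagrams}
\label{sec:compare}

In this section, all diagrams are on the same $m\ge2$ labels.

\medskip\noindent\emph{Gaps.} A \emph{rectangle of} $d$ is a set of the
form $X\times Y\subseteq d$. We let $\gap(d,d')$ be the least number of
rectangles of $d$ whose union contains $d\setminus d'$. Thus
$\gap(d,d')=0$ iff $d\subseteq d'$. Also $\gap(d,d')\le2m$, since the
edges out of one vertex form a rectangle.

\begin{lemma}\label{lem:context}
For all diagrams $a,b,d,d'$, we have $\gap(adb,ad'b)\le\gap(d,d')$.
\end{lemma}

\begin{proof}
Let the rectangles $X_i\times Y_i$ of $d$ cover $d\setminus d'$. In the
strip $(a,d,b)$, let $X_i'$ be the set of outer vertices that reach
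$X_i$, and $Y_i'$ the set of outer vertices reached from~$Y_i$. Then
$X_i'\times Y_i'$ is a rectangle of~$adb$. An edge of
$adb\setminus ad'b$ comes from a path that uses an edge of
$d\setminus d'$. So it lies in some $X_i'\times Y_i'$.
\end{proof}

\medskip\noindent\emph{Powers.} A diagram $e$ is \emph{idempotent} if
$ee=e$. Let $g(m)$ be the largest least common multiple of positive
integers whose sum is at most~$m$. Landau~\cite{la03} proved that
$\ln g(m)\sim\sqrt{m\ln m}$. We set
\[
W=2m^2+g(m)^2=2^{O(\sqrt{m\lg m})}.
\]

\begin{lemma}\label{lem:power}
Every diagram $d$ has an idempotent power $d^n$ with $1\le n\le W$.
\end{lemma}

\begin{proof}
Let $R_n$ be the set of edges of $d^n$ inside its right column. Then
$R_n\subseteq R_{n+1}$, and $R_{n+1}$ is determined by $R_n$ and~$d$. So
$R_n$ is constant for $n\ge m^2$.

Let $T_n$ be the set of left-to-right edges of $d^n$, viewed as a
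relation on~$V$. In the strip of $n+1$ copies of $d$, cut a path from
column $0$ to column $n+1$ at its first visit to column~$n$. This gives
$T_{n+1}=T_n\Phi_n$, where $\Phi_n$ is reachability from column $n$ to
column $n+1$. The relation $\Phi_n$ is determined by $R_n$ and~$d$.
Hence $T_n=T_{m^2}\Phi^{\,n-m^2}$ for all $n\ge m^2$, with one
fixed~$\Phi$.

The powers of a relation on $m$ points are periodic from exponent $m^2$
on~\cite{sc70}. Their period is the least common multiple of the periods
of the strongly connected components, so it is at most~$g(m)$.

The same arguments apply to the left column and to the right-to-left
edges. So $d^n$ is periodic for $n\ge2m^2$, with a period at
most~$g(m)^2$. Take for $n$ the least multiple of this period that is at
least~$2m^2$.
\end{proof}

\medskip\noindent\emph{Lanes.} Let $e$ be idempotent. A diagram $z$ is
\emph{under} $e$ if $ez=ze=z$. For such a $z$ and labels $x,y$, we write
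\[
x\go{e}{z}y
\]
if $(x,1)$ reaches $(y,2)$ in the strip $(e,z,e)$. The same relation
holds between any two columns that cut a strip into three parts with
products $e$, $z$, and~$e$.

Two rules follow. First, by looking at columns $1,3,5$ of the strip
$(e,z,e,e,z',e)$,
\begin{equation}\label{eq:compose}
x\go{e}{z}y\ \text{ and }\ y\go{e}{z'}y'
\quad\implies\quad x\go{e}{zz'}y'.
\end{equation}
Second, if $f$ is an idempotent under $e$ and $z$ is under $f$, the
strip $(f,e,z,e,f)$ shows that
\begin{equation}\label{eq:deeper}
x\go{e}{z}y\quad\implies\quad x\go{f}{z}y.
\end{equation}

By~\eqref{eq:compose}, the relation $\go{e}{e}$ is transitive. A label
$x$ is \emph{recurrent} for $e$ if $x\go{e}{e}x$. The classes of
mutually related recurrent labels are the \emph{rightward lanes} of~$e$.
We say that $z$ \emph{keeps} such a lane if $x\go{e}{z}x$ for some $x$
in it, and that $z$ \emph{loses} the lane otherwise.
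By~\eqref{eq:compose}, if $z$ keeps a lane then $x\go{e}{z}y$ for all
$x,y$ in it. Also by~\eqref{eq:compose}, if $z$ and $z'$ keep a lane,
then so does~$zz'$.

\emph{Leftward lanes} are defined in the mirror image, and are counted
separately from the rightward ones. Every argument below has a mirror
image, which we omit.

\begin{lemma}\label{lem:cross}
If an idempotent $e$ has an edge from $(x,0)$ to $(y,1)$, then there is
a recurrent label $p$ such that, in the strip $(e,e)$, vertex $(x,0)$
reaches $(p,1)$ and vertex $(p,1)$ reaches $(y,2)$.
\end{lemma}

\begin{proof}
Realize the edge as a path through $m+2$ copies of~$e$. Two of its first
visits to columns $1,\dots,m+1$ have the same label~$p$. So $p$ is
recurrent. Now merge the copies on each side of one of these two
columns.
\end{proof}

The next two lemmas convert lost lanes into gaps, and gaps into lost
lanes.

\begin{lemma}\label{lem:lost}
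If $z$ is under $e$ and loses exactly $t$ lanes of $e$, then
$\gap(e,z)\le t$.
\end{lemma}

\begin{proof}
Since $z=eze$, every edge of $e$ inside a column is an edge of~$z$.

For a rightward lane $C$, consider the strip $(e,e)$. Let $X_C$ be the
set of left vertices that reach $C\times\{1\}$, and $Y_C$ the set of
right vertices reached from $C\times\{1\}$. By Lemma~\ref{lem:cross},
the sets $X_C\times Y_C$ cover the left-to-right edges of~$e$.

If $z$ keeps $C$, then in the strip $(e,e,z,e,e)$ every vertex of
$C\times\{1\}$ reaches every vertex of $C\times\{4\}$. Hence
$X_C\times Y_C\subseteq z$. The case $z=e$ shows that $X_C\times Y_C$ is
always a rectangle of~$e$. Together with the mirror argument, this shows
that the rectangles of the lost lanes cover $e\setminus z$.
\end{proof}

\begin{lemma}\label{lem:shared}
Let $e=d_1\cdots d_t$ be idempotent, and let $d_1',\dots,d_t'$ be any
diagrams. There is a set $J$ of at most $2\sum_i\gap(d_i,d_i')$ lanes of
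$e$ such that, for every choice of $d_i''\in\{d_i,d_i'\}$, the diagram
$e\,d_1''\cdots d_t''\,e$ keeps all lanes outside~$J$.
\end{lemma}

\begin{proof}
For each $i$, fix a smallest cover of $d_i\setminus d_i'$ by rectangles
of~$d_i$. For each rightward lane, fix a label $p$ in it and a path from
$(p,1)$ to $(p,t+3)$ in the strip
\[
(e,\;e,d_1,\dots,d_t,e,\;e).
\]
Put the lane in $J$ if its path uses an edge of some
$d_i\setminus d_i'$. The path of any other lane survives every choice of
the $d_i''$, so that lane is kept.

Suppose the paths for $p$ and $p'$ use edges from the same rectangle of
the same~$d_i$. Within this rectangle, we can switch from either path to
the other. This gives $p\go{e}{e}p'$ and $p'\go{e}{e}p$, so the two
lanes coincide. Hence $J$ has at most $\sum_i\gap(d_i,d_i')$ rightward
lanes, and the same bound holds for leftward lanes.
\end{proof}

Finally, a chain of idempotents cannot lose many more lanes than are at
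risk initially.

\begin{lemma}\label{lem:chain}
Let $e_0,\dots,e_t$ be idempotents, each under the previous one. Suppose
that all of them keep every lane of $e_0$ outside a set~$J$. If
$e_\ell$ loses $k_\ell$ lanes of $e_{\ell-1}$, then
$k_1+\dots+k_t\le2|J|$.
\end{lemma}

\begin{proof}
It suffices to prove this with only rightward lanes counted, on both
sides of the inequality.

\begin{claim}
Let $f$ be an idempotent under $e$. Every lane of $f$ contains either a
lane of $e$ that $f$ keeps, or two distinct lanes of~$e$.
\end{claim}

Write $\Rightarrow$ for $\go{f}{f}$. A product of $e$'s and $f$'s that
contains an $f$ is equal to~$f$. So, in a strip of $e$'s and $f$'s,
reachability from one column to a later one is exactly $\Rightarrow$,
provided there is an $f$ before, between, and after the two columns.

Let $x$ be in a lane $C$ of~$f$. A path from $(x,1)$ to $(x,2)$ in
$(f,f,f)$ uses a left-to-right edge of the middle diagram. Expand that
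diagram into $(e,f,e)$. The edge becomes a path that uses a
left-to-right edge of the first $e$ and, later, one of the second~$e$.
Expand both $e$'s into $(e,e)$, and apply Lemma~\ref{lem:cross} to these
two edges. In the strip
\[
(f,\;e,e,f,e,e,\;f)
\]
we get a path from $(x,1)$ through $(p,2)$ and then $(p',5)$ to $(x,6)$,
where $p$ and $p'$ are recurrent for~$e$. Between $(p,2)$ and $(p',5)$,
the path uses only the five middle diagrams. Hence $p\go{e}{f}p'$.

The path also shows that $p\Rightarrow x$ and $x\Rightarrow p'$. Adding
an $f$ at the left end of the strip, and starting the path with one more
step $x\Rightarrow x$, shows that $x\Rightarrow p$. Symmetrically,
$p'\Rightarrow x$. So both $p$ and $p'$ are in~$C$.

Now let $y$ be in the lane of $e$ that contains~$p$. In the strip
$(f,f,e,e,e,f,f)$, there are paths
\[
(x,1)\to(p,3)\to(y,4)
\qquad\text{and}\qquad
(y,3)\to(p,4)\to(x,6).
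\]
So $x\Rightarrow y\Rightarrow x$. Thus $C$ contains the whole lane of
$p$ and, likewise, the whole lane of~$p'$. If these lanes coincide, then
$p\go{e}{f}p'\go{e}{e}p$, and $f$ keeps the lane by~\eqref{eq:compose}.
This proves the claim.

\medskip
Choose one \emph{protected} label in each lane of $e_0$ outside~$J$. A
protected $x$ satisfies $x\go{e_0}{e_\ell}x$ for every~$\ell$.
By~\eqref{eq:deeper}, it is recurrent for every $e_\ell$, and its lane
in $e_{\ell-1}$ is kept by~$e_\ell$.

Let $n_\ell$ be the number of lanes of $e_\ell$ with no protected label,
so that $n_0\le|J|$. The $k_\ell$ lanes that $e_\ell$ loses are all among
the $n_{\ell-1}$ unprotected lanes of~$e_{\ell-1}$. Give weight $1/2$ to
each lost lane, and weight $1$ to each other unprotected lane
of~$e_{\ell-1}$.

By the claim, every unprotected lane of $e_\ell$ contains unprotected
lanes of $e_{\ell-1}$ of total weight at least~$1$. Distinct lanes are
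disjoint, so $n_\ell\le n_{\ell-1}-k_\ell/2$. Summing over $\ell$
completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}
\label{sec:lemma}

A \emph{pair of order $k$} consists of two words $u,v$ of the same
length such that
\[
r(u)=I_F
\qquad\text{and}\qquad
r(v)=I_F\cup\{(x,y)\},
\]
for some set $F\subseteq[h]$ of $k$ points and some distinct $x,y\in F$.
The \emph{cost} of the pair is $\gap(\tau(u),\tau(v))$. The following
step is the heart of the proof.

\begin{lemma}\label{lem:halve}
If there is a pair of order $k\ge33$, cost $c$, and length $n$, then
there is a pair of order $k-31$, cost at most $c/2$, and length at most
$(5W)^{259}n$.
\end{lemma}

\begin{proof}
Let $u,v,F,x,y$ be as in the definition.

\medskip\noindent\emph{The switches.} For distinct $p,q\in F$, choose a
permutation $\pi$ of $F$ with $\pi(p)=x$ and $\pi(q)=y$. We view $\pi$
and $\pi^{-1}$ as letters. The \emph{switch} $(p,q)$ is the word
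$\pi u\pi^{-1}$ when it is \emph{off}, and the word $\pi v\pi^{-1}$ when
it is \emph{on}. Its relation is $I_F$ when off, and
$I_F\cup\{(p,q)\}$ when on. By Lemma~\ref{lem:context}, the gap from the
off diagram to the on diagram is at most~$c$.

Pick $33$ distinct points $z,a_1,\dots,a_{16},b_1,\dots,b_{16}$ in $F$,
and let $K$ be the letter $I_{F\setminus\{z\}}$. Let $\rho$ be the word
\[
K\;\;(a_1,z)\cdots(a_{16},z)\;\;(z,b_1)\cdots(z,b_{16})\;\;K
\]
with all $32$ switches off. Let $\rho_{ij}$ be the same word with only
$(a_i,z)$ and $(z,b_j)$ on. Then $|\rho_{ij}|=|\rho|\le98n$, and
\[
r(\rho)=K,
\qquad
r(\rho_{ij})=K\cup\{(a_i,b_j)\}.
\]

By Lemma~\ref{lem:power}, there is a $t\le W$ such that the word
$w_0=\rho^t$ has an idempotent diagram~$e_0$. Define
\[
g_{ij}=w_0\,\rho_{ij}\,\rho^{t-1}\,w_0 .
\]
Apply Lemma~\ref{lem:shared} to the factorization of $e_0$ in which the
$32$ switches of the first $\rho$ are separate factors. Let the
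alternative for each switch be its on diagram, and let all other factors
be their own alternatives. We get one set $J$ of at most $64c$ lanes of
$e_0$ such that all $256$ diagrams $\tau(g_{ij})$ keep every lane
outside~$J$.

\medskip\noindent\emph{The chain.} List the $256$ pairs $(a_i,b_j)$ in
any order, and let $E_\ell$ be the set of the first $\ell$ of them. If
the $\ell$-th pair is $(a_i,b_j)$, define
\[
w_\ell=(w_{\ell-1}\,g_{ij}\,w_{\ell-1})^{t_\ell},
\]
where $t_\ell\le W$ is chosen so that $e_\ell=\tau(w_\ell)$ is
idempotent. No $b_j$ is an $a_i$, so no two of the listed pairs compose.
Hence $r(w_\ell)=K\cup E_\ell$. Moreover, $|w_\ell|$ is a multiple of
$|w_0|$, and
\[
|w_{\ell-1}|\le|w_\ell|\le5W\,|w_{\ell-1}|.
\]

Each $e_\ell$ is under $e_{\ell-1}$. It is also a product of copies of
$e_0$ and of the diagrams $\tau(g_{ij})$, so it keeps every lane of $e_0$
outside~$J$. By Lemma~\ref{lem:chain}, the $256$ steps of the chain lose
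at most $128c$ lanes in total. So some $e_\ell$ loses at most $c/2$
lanes of~$e_{\ell-1}$. By Lemma~\ref{lem:lost},
\[
\gap(e_{\ell-1},e_\ell)\le c/2 .
\]

\medskip\noindent\emph{The new pair.} Let $(a_i,b_j)$ be the $\ell$-th
pair. Append copies of $w_0$ to $w_{\ell-1}$, to get a word $\bar w$ of
length~$|w_\ell|$. This changes neither the diagram $e_{\ell-1}$ nor the
relation $K\cup E_{\ell-1}$.

Let $F'$ be obtained from $F$ by removing the $33$ chosen points, except
for $a_i$ and~$b_j$. Then $|F'|=k-31$. Define
\[
u'=I_{F'}\,\bar w\,I_{F'}
\qquad\text{and}\qquad
v'=I_{F'}\,w_\ell\,I_{F'} .
\]
The only listed pair with both ends in $F'$ is $(a_i,b_j)$. So
$r(u')=I_{F'}$ and $r(v')=I_{F'}\cup\{(a_i,b_j)\}$. By
Lemma~\ref{lem:context}, this pair has cost at most~$c/2$. Its length is
at most $(5W)^{256}\cdot98Wn+2\le(5W)^{259}n$.
\end{proof}

We can now prove the main lemma. The one-letter words $I_{[h]}$ and
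$I_{[h]}\cup\{(1,2)\}$ form a pair of order $h$ and cost at most~$2m$.
Apply Lemma~\ref{lem:halve} to it $j=\lfloor\lg m\rfloor+2$ times. This
is allowed, because the order before the last application is
$h-31(j-1)\ge33$.

The resulting pair $u,v$ has cost at most $2m/2^j<1$. Costs are
integers, so $\tau(u)\subseteq\tau(v)$. Let $(x,y)$ be the extra pair in
$r(v)$. Then $I_{\{x\}}\,u\,I_{\{y\}}$ is dead, $I_{\{x\}}\,v\,I_{\{y\}}$
is live, and the diagram of the first is contained in the diagram of the
second. Their common length is at most
\begin{equation}\label{eq:length}
(5W)^{259(\lg m+2)}+2=2^{O(\sqrt m\,\lg^{3/2}m)} .
\end{equation}
This completes the proof.\qed

\section{Conclusion}

We showed that small two-way automata fail to determinize or complement
liveness already on inputs of length $2^{s^{1/2+o(1)}}$. It follows that
either task can double the space of a Turing machine that uses
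$\lg\lg n$ bits. So, with a fixed small work-tape alphabet,
nondeterminism helps at this bound, closure under complement fails, and
the trade-off is non-recursive. For fully space-constructible bounds, we
determined exactly when closure under complement holds.

We do not know whether the constant~2 in Theorem~\ref{thm:main} can be
increased. It comes only from Landau's function, through
Lemma~\ref{lem:power}. If every diagram in the image of $\tau$ has an
idempotent power of polynomial exponent, then the bound
in~\eqref{eq:length} drops to $m^{O(\lg m)}$.

In general, however, an automaton with $s$ states can count modulo each
of several primes whose sum is about~$s$. Then every word with an
idempotent diagram has length $2^{\Omega(\sqrt{s\lg s})}$. Going beyond
the constant~2 therefore requires an argument that does without
idempotents. Hard inputs of length $2^{s^{o(1)}}$ for
$h=O(\lg s)$ would give $\DSPACE(\lg\lg n)\neq\NSPACE(\lg\lg n)$.

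\end{document}
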